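# A short proof of the avalanche scaling limit for critical Activated Random Walks

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cabezas and Rolla proved that the flow through the origin of critical, totally asymmetric Activated Random Walks has a pure-jump scaling limit in the Skorohod $J_1$ topology. We give a shorter proof. The whole flow is an explicit function of the meeting times of independent random walks, and this function is continuous when the meeting times are distinct.

## 1 Introduction

In the totally asymmetric Activated Random Walk (ARW) model on $\mathbb Z$, a particle is either active or sleeping. An active particle steps to the right at rate $1$ and, when alone at its site, falls asleep at rate $\lambda\in(0,\infty)$. A sleeping particle stays put until another particle arrives and wakes it. See [7] for a survey.

Let $(\eta(z))_{z\in\mathbb Z}$ be i.i.d. non-negative integers with mean $\zeta$. The model has a phase transition at density $\zeta=\frac{\lambda}{1+\lambda}$, see [4].

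The *flow process* is built in stages, starting from the empty lattice. At stage $n=0,1,2,\dots$ we put $\eta(-n)$ active particles at $-n$ and wait until every particle sleeps. We write $C_n$ for the number of particles that have jumped from $0$ to $1$ by the end of stage $n$.

Throughout, $\zeta=\frac{\lambda}{1+\lambda}$ and $\sigma_p^2:=\operatorname{Var}\eta(0)<\infty$. Put $\sigma_s^2=\zeta(1-\zeta)$ and $\rho=\sigma_s/\sigma_p\in(0,1]$, and let
$$C^\varepsilon_x=\frac{\varepsilon}{\sigma_p}\,C_{\lfloor\varepsilon^{-2}x\rfloor},\qquad x\ge0.$$
The following two theorems are due to Cabezas and Rolla [3].

**Theorem 1.** *As $\varepsilon\to0$, $C^\varepsilon$ converges in distribution, in the $J_1$ topology of $D[0,\infty)$, to a process $\mathscr C^\rho$ whose law depends only on $\rho$.*

**Remark.** Critical flows were first studied in [4], for a model corresponding to $\lambda=\infty$. The limit there is the running maximum of a Brownian motion.

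**Theorem 2.** *The process $\mathscr C^\rho$ is self-similar and equals the sum of its jumps. Almost surely, its jump times accumulate at $0$ and nowhere else in $[0,\infty)$.*

The proof of Theorem 1 in [3], the only earlier one we know, has two parts. Finite-dimensional convergence comes from an analysis of coalescing *reflected* walks near their meeting time. Tightness comes from a separate estimate, based on dual paths, for the chance of two nearby jumps. Theorem 2 is then deduced from known properties of infinite systems of coalescing Brownian motions.

We replace the two parts by an exact formula $C^\varepsilon=\Phi(\tau^\varepsilon)$, where $\tau^\varepsilon$ lists the pairwise meeting times of independent random walks. The map $\Phi$ uses the relative order of these times to select some of them as jump times. In the Brownian limit the times are distinct, so the selection stabilizes, and the time change required by the $J_1$ topology can be written down. No tightness criterion, reflected walk, Abelian property or convergence theorem for coalescing paths enters the argument. We use Donsker's theorem, the continuous mapping and Skorohod representation theorems [2], and basic facts about Brownian motion [6].

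Several ingredients are borrowed.

- The dual paths, their decoupling by fresh randomness, and the use of a grid of heights and of the absence of triple collisions all appear in [3].
- Lemma 4 refines a recursion from [4], credited there to discussions with C. Hoffman. Lemma 5 is a case of Siegmund's duality [9] in pathwise form [5].
- Building coalescing paths from independent ones by a priority rule goes back to Arratia [1]. Distinctness of the meeting times is used by Sun [10] to prove convergence of finitely many such paths.
- The counting argument in §6 adapts a standard one, see [8, Proposition 2.7].

The contribution of this note is the formula for the entire flow and its continuity in $J_1$.

In §2 we define $\Phi$ and $\mathscr C^\rho$. We derive the duality in §3 and the formula $C^\varepsilon=\Phi(\tau^\varepsilon)$ in §4. Theorems 1 and 2 are proved in §5 and §6. In §7, which is not needed for either theorem, we recover the description of the limit given in [3].

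## 2 Construction of the limiting process

Fix an enumeration $q_1,q_2,\dots$ of the positive rationals. The letter $q$ always denotes a positive rational.

An *array* is a family $\tau=(\tau_{ij})_{0\le i<j}$ of real numbers. Think of $\tau_{ij}$ as the time when paths $i$ and $j$ meet. Path $0$ is a barrier, and path $j\ge1$ starts at height $q_j$. Each path $j\ge1$ is removed when it first meets a path of lower index that is still present, and it then shares the fate of that path.

Formally, set $d_0=\infty$ and, recursively for $j\ge1$,
$$d_j=\min\{\tau_{ij}:\ 0\le i<j,\ \tau_{ij}<d_i\}.\tag{1}$$
Call $i<j$ *allowed* if $\tau_{ij}<d_i$. The index $0$ is always allowed. Select the smallest allowed $i$ with $\tau_{ij}=d_j$, and put $r(j)=j$ if $i=0$ and $r(j)=r(i)$ otherwise. Thus $1\le r(j)\le j$. Define
$$T(q_j)=\tau_{0,r(j)},\qquad \Phi(\tau)_x=\inf\{q:T(q)>x\},\quad x\ge 0.\tag{2}$$

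The recursion only compares entries. Hence **$r(1),\dots,r(J)$ depend only on the relative order of the finitely many entries $\tau_{ij}$ with $j\le J$.**

If $T$ is non-decreasing and tends to infinity, then $\Phi(\tau)$ is finite, non-decreasing and right-continuous, and
$$T(q)\le x\ \Rightarrow\ \Phi(\tau)_x\ge q,\qquad\qquad T(q)>x\ \Rightarrow\ \Phi(\tau)_x\le q.\tag{3}$$

Now take independent Brownian motions $W^0,W^1,\dots$, where $W^0$ starts at $0$ and has variance $1$ per unit time, and $W^j$, $j\ge1$, starts at $q_j$ and has variance $\rho^2$ per unit time. From now on,
$$\tau_{ij}=\inf\{t\ge0:W^i_t=W^j_t\},\qquad \mathscr C^\rho=\Phi(\tau),$$
and $r$, $T$ refer to this array. We check in §5 that $T$ is a.s. non-decreasing and tends to infinity.

The limit is described in [3, §2] as follows, after division by $\sigma_p$. Let $0<x_0<\dots<x_k$. Let $\mathscr P,\mathscr S^0,\dots,\mathscr S^k$ be independent Brownian motions on $[-x_k,0]$ with variances $1,\rho^2,\dots,\rho^2$, and set
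$$\tilde B^i_t=(\mathscr P_t-\mathscr S^i_t)-\min_{-x_i\le s\le t}(\mathscr P_s-\mathscr S^i_s),\qquad t\in[-x_i,0].$$
Put $B^k=\tilde B^k$. For $i=k-1,\dots,0$, let $B^i$ follow $\tilde B^i$ until it first meets $B^{i+1}$, and follow $B^{i+1}$ afterwards.

**Proposition 3.** *The vectors $(\mathscr C^\rho_{x_0},\dots,\mathscr C^\rho_{x_k})$ and $(B^0_0,\dots,B^k_0)$ have the same law.*

## 3 Site-wise construction and duality

We use the usual site-wise construction [7]. Each site has a stack of instructions. These are i.i.d. and independent of $\eta$, and each says "sleep" with probability $\zeta$ and "jump" otherwise. At rate $1+\lambda$, every active particle reads and discards the next instruction at its site. It always obeys "jump", and it obeys "sleep" only if it is alone.

Cut the stack at $z$ after each "jump". This produces i.i.d. blocks. For $m\ge1$, let $Y_z(m)$ be the indicator that the $m$-th block begins with "sleep". The *coins* $Y_z(m)$ are i.i.d. Bernoulli$(\zeta)$ and independent of $\eta$. For convenience, add one more independent coin $Y_z(0)$ at each site.

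Let $N_n(z)$ be the number of jumps from $z$ to $z+1$ by the end of stage $n$. Then $N_n(-n-1)=0$ and $N_n(0)=C_n$.

**Lemma 4.** *For $-n\le z\le0$,*
$$N_n(z)=\big(m-Y_z(m)\big)^+,\qquad\text{where } m=N_n(z-1)+\eta(z).$$

*Proof.* Site $z$ receives $m$ particles in total, and the case $m=0$ is trivial. If $m\ge1$, at most one particle stays, so the first $m-1$ blocks get used. After that, the site holds at most one particle until the end of stage $n$. This last particle is active at first, since it has either just arrived or just been sharing the site. So it reads the first instruction of block $m$ while alone. If $Y_z(m)=0$, it leaves. If $Y_z(m)=1$, it falls asleep and no particle comes to wake it. ∎

By considering the cases $m<y$, $m=y$ and $m>y$, we get, for every integer $y\ge1$,
$$N_n(z)\ge y\iff N_n(z-1)\ge y+Y_z(y)-\eta(z).\tag{4}$$
So a demand for $y$ particles from one site becomes a demand on its left neighbour. Define the *demand* $D_k=D_k(y)$ by $D_0=y$ and
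$$D_{k+1}=\begin{cases}D_k+Y_{-k}(D_k)-\eta(-k),&D_k>0,\\ D_k,&D_k\le0,\end{cases}$$
and let $H(y)=\inf\{k:D_k\le0\}$.

**Lemma 5.** *For $n\ge0$ and $y\ge1$, we have $C_n\ge y$ if and only if $H(y)\le n+1$.*

*Proof.* Let $k=\min\{H(y),n+1\}$. Applying (4) $k$ times shows that $C_n\ge y$ is equivalent to $N_n(-k)\ge D_k$. If $H(y)\le n+1$, this holds because $D_k\le0$. Otherwise it fails, because $N_n(-n-1)=0<D_{n+1}$. ∎

## 4 Reduction to independent walks

Fix $\varepsilon>0$, and let $y_j=\lceil\sigma_pq_j/\varepsilon\rceil$ and $D^j_k=D_k(y_j)$ for $j\ge1$. Say that $j$ is *free* at time $k$ if $D^j_k>0$ and $D^j_k\ne D^i_k$ for all $1\le i<j$. Non-positive demands are frozen and equal demands stay equal. So $j$ is free exactly at the times $k<e_j$, for some $e_j\ge 0$.

Let $\xi^j_k=Y_{-k}(D^j_k)$ for $k<e_j$. For $k\ge e_j$, let $\xi^j_k$ be a fresh independent Bernoulli$(\zeta)$ coin.

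Condition on $\eta$ and on all coins, original or fresh, that belong to steps before $k$. This determines every $D^j_k$, and free indices have distinct demands. So $\xi^1_k,\xi^2_k,\dots$ are distinct coins that have not yet been examined. It follows that the whole family $(\xi^j_k)$ is i.i.d. Bernoulli$(\zeta)$ and independent of $\eta$. Therefore
$$S^0_k=\sum_{l<k}(\eta(-l)-\zeta),\qquad S^j_k=y_j+\sum_{l<k}(\xi^j_l-\zeta)\quad(j\ge1)$$
are independent centred random walks. By construction,
$$D^j_k=S^j_k-S^0_k\qquad\text{for }k\le e_j.\tag{5}$$

Define
$$\theta_{0j}=\min\{k:S^j_k\le S^0_k\},\qquad\theta_{ij}=\min\{k:S^j_k=S^i_k\}\quad(1\le i<j).$$
For $i\ge1$, the difference $S^j-S^i$ is integer-valued with steps in $\{-1,0,1\}$, so it cannot change sign without vanishing. All the $\theta_{ij}$ are a.s. finite, by recurrence. Put $\tau^\varepsilon_{ij}=\varepsilon^2(\theta_{ij}-1)$, and let $r^\varepsilon,T^\varepsilon$ be obtained from this array as in §2.

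**Proposition 6.** *We have $T^\varepsilon(q_j)=\varepsilon^2(H(y_j)-1)$ for all $j$. The function $T^\varepsilon$ is non-decreasing and tends to infinity, and $C^\varepsilon=\Phi(\tau^\varepsilon)$.*

*Proof.* The arrays $\theta$ and $\tau^\varepsilon$ are ordered in the same way, so we may run (1) on $\theta$. We show by induction on $j$ that $d_j=e_j$ and $H(y_j)=\theta_{0,r^\varepsilon(j)}$.

No allowed $i$ has $\theta_{ij}<e_j$. Indeed, at such a time $j$ would be free, whereas (5) would give $D^j\le0$ (if $i=0$) or $D^j=D^i$ (if $i\ge1$). So $e_j\le d_j<\infty$.

At time $e_j$ there are two possibilities. If $D^j\le0$, then $\theta_{0j}\le e_j$. Otherwise $D^j=D^i>0$ for some $1\le i<j$. The smallest such $i$ is free at that time, so $\theta_{ij}\le e_j<e_i=d_i$. In both cases $d_j\le e_j$, and hence $d_j=e_j$.

Now let $i$ be the index selected in (1). If $i=0$, then $e_j=\theta_{0j}$, and (5) gives $H(y_j)=\theta_{0j}$. If $i\ge1$, then $D^j=D^i>0$ at time $e_j=\theta_{ij}<e_i$, so $H(y_j)=H(y_i)$. This completes the induction and proves the first claim.

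By Lemma 5, $H$ is non-decreasing and tends to infinity, and
$$C^\varepsilon_x\ge q_j\iff C_{\lfloor\varepsilon^{-2}x\rfloor}\ge y_j\iff T^\varepsilon(q_j)\le x.$$
Thus $\Phi(\tau^\varepsilon)_x=\inf\{q:q>C^\varepsilon_x\}=C^\varepsilon_x$. ∎

## 5 Convergence in the Skorohod space

We now prove Theorem 1. Fix a sequence $\varepsilon\to0$.

**The meeting times converge.** By Donsker's theorem, any finitely many of the independent processes $t\mapsto\varepsilon\sigma_p^{-1}S^j_{\lfloor\varepsilon^{-2}t\rfloor}$ converge jointly in distribution to the corresponding $W^j$.

For small $\varepsilon$, $\varepsilon^2\theta_{ij}$ is the first time that the difference of two of them, signed so as to start positive, enters $(-\infty,0]$. This functional is continuous, for locally uniform convergence, at every continuous path that hits $0$ and takes negative values arbitrarily soon after first doing so. Brownian paths a.s. have this property. Hence $\tau^\varepsilon\to\tau$ in distribution, for the product topology on arrays.

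By Skorohod's representation theorem, we may assume that a.s. $\tau^\varepsilon_{ij}\to\tau_{ij}$ for all $i<j$. It remains to show that $\Phi(\tau^\varepsilon)\to\Phi(\tau)$ a.s.

**Their order stabilizes.** The entries of $\tau$ are positive, and they are a.s. distinct. Indeed, for two different pairs $i<j$ and $k<l$, the process $(W^j-W^i,W^l-W^k)$ is an invertible linear image of a planar Brownian motion, because $\rho>0$. It starts away from the origin, so a.s. it never hits the origin.

Consequently, for each $J$ and all small $\varepsilon$, the entries with $j\le J$ are ordered in the same way in $\tau^\varepsilon$ and in $\tau$, and so
$$r^\varepsilon(j)=r(j)\qquad\text{for all }j\le J.\tag{6}$$
In particular $T^\varepsilon(q)\to T(q)$ for every $q$.

By Proposition 6, it follows that $T$ is non-decreasing. It also follows that the finite-dimensional laws of $T$ do not depend on the enumeration, since those of $T^\varepsilon$ do not. Choosing $q_1=q$, we see that $T(q)$ is distributed as the time for $W^1-W^0$ to go from $q$ to $0$. This is $q^2$ times a positive finite random variable whose law does not depend on $q$. By monotonicity,
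$$\lim_{q\to0}T(q)=0\quad\text{and}\quad\lim_{q\to\infty}T(q)=\infty\qquad\text{a.s.}\tag{7}$$

**The time change.** Fix an outcome for which all of the above holds, and an integer $m\ge1$. Choose an integer $M$ with $T(M)>m$. Then choose $J$ such that $\{q_1,\dots,q_J\}$ contains the grid $G=\{\frac1m,\frac2m,\dots,M\}$.

For small $\varepsilon$, the numbers $\tau^\varepsilon_{01},\dots,\tau^\varepsilon_{0J}$ are positive and ordered like $\tau_{01},\dots,\tau_{0J}$. Let $\phi_\varepsilon$ be the increasing homeomorphism of $[0,\infty)$ with
$$\phi_\varepsilon(0)=0,\qquad\phi_\varepsilon(\tau_{0j})=\tau^\varepsilon_{0j}\quad(1\le j\le J),$$
which is linear between these points and has slope $1$ after the last one. Then $\sup_x|\phi_\varepsilon(x)-x|\to0$. By (2) and (6), $\phi_\varepsilon(T(q))=T^\varepsilon(q)$ for all $q\in G$.

Given $x\le m$, let $q$ be the smallest point of $G$ with $T(q)>x$. It is also the smallest point of $G$ with $T^\varepsilon(q)>\phi_\varepsilon(x)$. By (3), both $\Phi(\tau)_x$ and $\Phi(\tau^\varepsilon)_{\phi_\varepsilon(x)}$ lie in $[q-\frac1m,q]$. Hence, for all small $\varepsilon$,
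$$\sup_{x\le m}\big|\Phi(\tau^\varepsilon)_{\phi_\varepsilon(x)}-\Phi(\tau)_x\big|\le\frac1m .$$
Letting $m\to\infty$ slowly as $\varepsilon\to0$, we obtain time changes that tend uniformly to the identity and for which $\Phi(\tau^\varepsilon)\circ\phi_\varepsilon\to\Phi(\tau)$ uniformly on compact sets. This is $J_1$ convergence [2, Theorem 16.1], and Theorem 1 is proved. ∎

## 6 Jumps of the scaling limit

We now prove Theorem 2. We claim that, for $a>0$ and positive rationals $q,h$,
$$\mathbb P\big[a<T(q)<T(q+h)\big]\le\frac{h}{\rho\sqrt{\pi a}}.\tag{8}$$
By §5, we may assume that $q_1=q$ and $q_2=q+h$. On the event in (8), the index selected in (1) for $j=2$ is $0$. So either $\tau_{12}\ge d_1=T(q_1)$ or $\tau_{12}\ge\tau_{02}=T(q_2)$. In both cases $\tau_{12}>a$. By the reflection principle, this has probability $\mathbb P[\rho\sqrt{2a}\,|Z|<h]$ with $Z$ standard normal, which gives (8).

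Fix an integer $M$ and let $h=1/n!$. By monotonicity and (8), the expected number of distinct values exceeding $a$ among $T(h),T(2h),\dots,T(M)$ is at most $1+M/(\rho\sqrt{\pi a})$. Let $n\to\infty$. By monotone convergence, a.s. $T$ takes only finitely many values exceeding $a$ on the rationals of $(0,M]$. By (7), the range of $T$ therefore has finitely many points in each compact subset of $(0,\infty)$.

The set $\{q:T(q)>x\}$ changes only when $x$ passes a point of this range. So $\mathscr C^\rho$ is a step function on each compact subinterval of $(0,\infty)$, and its jump times are among the $\tau_{0j}$.

Moreover, $\mathscr C^\rho_0=0$ because $T>0$, while $\mathscr C^\rho_x>0$ for $x>0$ by (3) and (7). By right-continuity at $0$, the jump times accumulate at $0$, and $\mathscr C^\rho_x$ is the sum of the jumps in $(0,x]$.

Finally, $C^\varepsilon_{c^2x}=c\,C^{\varepsilon/c}_x$ for $c>0$. So Theorem 1 shows that $(\mathscr C^\rho_{c^2x})_{x\ge0}$ and $(c\,\mathscr C^\rho_x)_{x\ge0}$ have the same law. ∎

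## 7 Finite-dimensional distributions of the limit

We prove Proposition 3. Let $n_i=\lfloor\varepsilon^{-2}x_i\rfloor$ and $N^i=N_{n_i}$. By Lemma 4, each $N^i$ is a random walk reflected at $0$, with steps distributed as $\eta(0)-Y_0(0)$. Moreover, $N^i\le N^{i+1}$, and the two walks agree after they first meet.

For $i<k$, let $\tilde N^i$ be obtained from $N^i$ by using fresh coins after this meeting, and let $\tilde N^k=N^k$. The original coins still in use at any one site are distinct. So, as in §4, the $\tilde N^i$ are driven by $\eta$ and by independent i.i.d. sequences of coins.

Rescale $z$ by $\varepsilon^2$ and heights by $\varepsilon/\sigma_p$. By Donsker's theorem and continuity of reflection, $(\tilde N^i)_i$ converges in distribution to $(\tilde B^i)_i$. Each $N^i$ has the law of $\tilde N^i$, so $(\tilde N^i,N^i)_i$ is tight, with continuous limits. Let $(\tilde B^i,X^i)_i$ be a subsequential limit, realized as an a.s. uniform limit.

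Clearly $X^k=\tilde B^k$. For $i<k$, the paths $\tilde B^i$ and $X^{i+1}$ are at positive distance on every compact interval preceding their first meeting. So, for small $\varepsilon$, $\tilde N^i$ has not yet met $N^{i+1}$ on such an interval and still equals $N^i$. By continuity, $X^i=\tilde B^i$ up to and including that meeting time.

It remains to see that $X^i$ and $X^{i+1}$ stay together once they meet. The function $u\mapsto\mathbb E\,(u+\eta(0)-Y_0(0))^+$ is $1$-Lipschitz, so $N^{i+1}-N^i$ is a non-negative supermartingale in $z$. By the maximal inequality, the probability that its rescaled version is below $\delta$ at some point and above $\gamma$ at a later point is at most $\delta/\gamma$. This event is open in the uniform topology, so the bound also holds for $X^{i+1}-X^i$. Letting $\delta\to0$ and then $\gamma\to0$ proves the claim.

Downward induction now gives $X^i=B^i$ for all $i$. Since $N^i(0)=C_{n_i}$, the vector $(C^\varepsilon_{x_i})_i$ converges in distribution to $(B^i_0)_i$.

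On the other hand, the $\tau_{0j}$ have continuous laws, so by §6 each $x_i$ is a.s. a continuity point of $\mathscr C^\rho$. By Theorem 1, the same vector converges in distribution to $(\mathscr C^\rho_{x_i})_i$. ∎
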